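# Exact Quark Wigner Distributions of a Dressed Quark and the Threshold for Their Positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Wigner distributions of a quark dressed with a gluon have been studied by numerical integration with a cutoff on the momentum transfer. We obtain all 16 leading-twist distributions without a cutoff, for any skewness $|\xi|<x<1$. They follow from one scalar function, which is a single Bessel integral, and in the massless limit they reduce to exponential integrals. The exact solution shows that the $x$-integrated unpolarized, longitudinal and transversity distributions have no pointwise limit, and that the positive central peak reported for them is the Fourier image of the cutoff. We then determine how much Gaussian smearing makes a Wigner distribution positive. For any target described by light-front wave functions, with unit gauge link, widths obeying $w_bw_k\ge 1-x$ suffice. This proves, in that setting, the positivity of the Husimi distribution proposed by Hagiwara and Hatta. For the dressed quark the condition is also necessary, for every $x$ and every quark mass.

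## I. Introduction

A central aim of hadron physics is to describe the position, momentum and spin of partons together. Generalized parton distributions give access to transverse position, and transverse momentum dependent distributions (TMDs) to transverse momentum. Both descend from the generalized TMDs (GTMDs) [1], whose Fourier transforms are the Wigner distributions [2,3].

A quark dressed with one gluon is the simplest target that has a gluonic degree of freedom and calculable light-front wave functions (LFWFs). Its unpolarized and longitudinally polarized correlators were obtained in Refs. [4,5]. More, Mukherjee and Nair [6] included transverse polarization, found eight independent Wigner distributions at zero skewness, and evaluated them numerically with a cutoff $\Delta_{\max}=20$ GeV. Related calculations exist for the electron [7,8] and for gluons [9]. The GTMDs at nonzero skewness were derived in Ref. [10], and Jana and Ojha [11] transformed them numerically with $\Delta_{\max}=1$ GeV. To our knowledge, these Fourier integrals have not been evaluated analytically.

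Wigner distributions can be negative. Hagiwara and Hatta [12] therefore proposed their Gaussian smearing, the Husimi distribution, and found it numerically positive for the dressed quark. They noted that target recoil obstructs the quantum mechanical proof of positivity. Later work records that positivity is unproven and adopts it as a working hypothesis [13,14]. Broniowski and Ruiz Arriola [15] found small negative values in a one-loop pion model and suggested its subtractive regularization as the cause. They also mention, without pursuing it, a rescaling of one smearing width by $1-x$.

In this work we solve the dressed quark model exactly, including skewness, and find the exact threshold for positivity. Three ingredients are borrowed. Feynman parameters were applied to the Wigner function of hydrogen in Ref. [16]. The positivity of a Gaussian-smeared Wigner function in quantum mechanics is classical [17]. The distance between a parton at impact parameter $\mathbf b$ and its spectators is known to be $\mathbf b/(1-x)$ [18].

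In Sec. II we reduce the 16 distributions to one function, which we evaluate in Sec. III. In Sec. IV we discuss the distributions at fixed $x$, their integrals over $x$, and their positivity after smearing. We conclude in Sec. V.

## II. Quark Wigner distributions in the dressed quark model

Boldface symbols are transverse vectors, with $b=|\mathbf b|$, $\mathbf a\times\mathbf b=\epsilon^{ij}a^ib^j$, $\epsilon^{12}=1$ and $\hat a=a^1+ia^2$. The target has initial momentum $((1+\xi)P^+,-\boldsymbol\Delta/2)$ and final momentum $((1-\xi)P^+,\boldsymbol\Delta/2)$. The average quark momentum is $(xP^+,\mathbf k)$, with $|\xi|<x<1$. As in Refs. [6,10,11], we use light-cone gauge and set the gauge link to unity.

For target polarization $X$ and quark polarization $Y$, the Wigner distribution is

$$
\rho_{XY}(\mathbf b,\mathbf k,x,\xi)=\int\frac{d^2\Delta}{(2\pi)^2}\,e^{-i\boldsymbol\Delta\cdot\mathbf b}\,W_{XY}. \tag{1}
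$$

Reference [11] transforms in $\boldsymbol\Delta/(1-\xi^2)$, which only rescales $\mathbf b$ and the normalization. For $x<1$ the correlator is the two-particle overlap [10,19]

$$
W_{XY}=\frac12\sum_\pm \mathrm{tr}\big[\sigma_X\,\Psi_\pm^\dagger(y',\mathbf q')\,\sigma_Y\,\Psi_\pm(y,\mathbf q)\big], \tag{2}
$$

$$
y=\frac{x+\xi}{1+\xi},\quad y'=\frac{x-\xi}{1-\xi},\quad \mathbf q=\mathbf k-(1-y)\frac{\boldsymbol\Delta}2,\quad \mathbf q'=\mathbf k+(1-y')\frac{\boldsymbol\Delta}2 .
$$

Here $\sigma_U=1$, $\sigma_L=\sigma_3$, and $\sigma_T^i=\sigma_i$ for $i=1,2$. The label $\pm$ is the gluon helicity. The rows of $\Psi_\pm$ refer to the quark helicity and the columns to the target helicity. With $\mathbf p=\mathbf q/(1-y)$, $\mu=m(1-y)$ and $N=g^2C_F/(2\pi)^3$, the standard LFWFs [20] are

$$
\Psi_\pm=\frac{\sqrt N\,M_\pm}{(1-y)^{3/2}(\mathbf p^2+m^2)},\qquad
M_+=\begin{pmatrix}\hat p^*&0\\ \mu& y\hat p^*\end{pmatrix},\quad
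M_-=\begin{pmatrix}y\hat p&-\mu\\ 0&\hat p\end{pmatrix}. \tag{3}
$$

Primes denote the same quantities for the final state. We take $m>0$ unless stated otherwise.

The key step is to introduce

$$
\boldsymbol\kappa=\frac{\mathbf k}{1-x},\qquad \mathbf l=\frac{\boldsymbol\Delta}{2}-\xi\boldsymbol\kappa . \tag{4}
$$

Since $1-y=(1-x)/(1+\xi)$ and $1-y'=(1-x)/(1-\xi)$, we have $\mathbf p=\boldsymbol\kappa-\mathbf l$ and $\mathbf p'=\boldsymbol\kappa+\mathbf l$. The denominators become $D_\pm=(\boldsymbol\kappa\pm\mathbf l)^2+m^2$, which no longer contain $\xi$. The shift in Eq. (4) produces only the phase $e^{-2i\xi\boldsymbol\kappa\cdot\mathbf b}$ in Eq. (1).

For the numerators, define $O(\sigma)=\sum_\pm M_\pm'^\dagger\sigma M_\pm$ and

$$
\zeta=\hat p^*\hat p'=\kappa^2-l^2+2i\,\boldsymbol\kappa\times\mathbf l,\qquad
\mathbf c=\mu y'\mathbf p'-\mu' y\,\mathbf p,\qquad
\mathbf d=\mu y'\mathbf p'+\mu' y\,\mathbf p .
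$$

With $\sigma_\pm=(\sigma_1\pm i\sigma_2)/2$, matrix multiplication gives

$$
O(1)=\begin{pmatrix}\zeta+yy'\zeta^*+\mu\mu'&-\hat c^*\\ \hat c&\zeta^*+yy'\zeta+\mu\mu'\end{pmatrix},\quad
O(\sigma_3)=\begin{pmatrix}\zeta+yy'\zeta^*-\mu\mu'&-\hat d^*\\ -\hat d&-\zeta^*-yy'\zeta+\mu\mu'\end{pmatrix},
$$

$$
O(\sigma_+)=\begin{pmatrix}\mu\hat p'&y\zeta+y'\zeta^*\\0&-\mu'\hat p\end{pmatrix},\qquad
O(\sigma_-)=\begin{pmatrix}\mu'\hat p^*&0\\ y'\zeta+y\zeta^*&-\mu\hat p'^*\end{pmatrix}.
$$

The traces $n_{XY}=\frac12\mathrm{tr}[\sigma_XO(\sigma_Y)]$ are therefore

$$
\begin{aligned}
&n_{UU},\,n_{LL}=(1+yy')\,\mathrm{Re}\,\zeta\pm\mu\mu', && n_{UL}=n_{LU}=i(1-yy')\,\mathrm{Im}\,\zeta,\\
&n^i_{TU}=i\epsilon^{ij}c^j, && n^i_{TL}=-d^i,\\
&n^j_{UT}=i\epsilon^{jk}(\mu p'^k-\mu'p^k), && n^j_{LT}=\mu p'^j+\mu'p^j,\\
&n^{ij}_{TT}=(y+y')\delta^{ij}\,\mathrm{Re}\,\zeta+(y-y')\epsilon^{ij}\,\mathrm{Im}\,\zeta .
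\end{aligned}\tag{5}
$$

Writing $\gamma=1-\xi^2$, their coefficients are

$$
\begin{aligned}
&\gamma\,yy'=x^2-\xi^2,\qquad \gamma(y+y')=2(x-\xi^2),\qquad \gamma(y-y')=2\xi(1-x),\qquad \gamma\mu\mu'=m^2(1-x)^2,\\
&\gamma\,(\mu,\ \mu',\ \mu y',\ \mu'y)=m(1-x)\,(1-\xi,\ 1+\xi,\ x-\xi,\ x+\xi).
\end{aligned}
$$

Finally, we define the transform

$$
[f]=\int\frac{d^2l}{\pi^2}\,\frac{e^{-2i\mathbf l\cdot\mathbf b}\,f(\mathbf l)}{D_+D_-},\qquad
\Phi=[1],\qquad V=[\kappa^2-l^2],\qquad A=\boldsymbol\kappa\times\nabla\Phi, \tag{6}
$$

where $\nabla$ acts on $\mathbf b$. Then $[\mathbf l]=\frac i2\nabla\Phi$, $[\mathrm{Re}\,\zeta]=V$ and $[\mathrm{Im}\,\zeta]=iA$. All these integrands are square integrable. By Plancherel's theorem, integrals cut off in $\boldsymbol\Delta$ at fixed $x$ converge to these transforms in $L^2(d^2b)$, whatever the shape of the cutoff.

Substituting Eq. (5) into Eqs. (1) and (2) gives the following distributions, with the common factor

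$$
\mathcal N=\frac{N\sqrt{1-\xi^2}}{(1-x)^3}\;e^{-2i\xi\boldsymbol\kappa\cdot\mathbf b}. \tag{7}
$$

### A. Unpolarized target

$$
\begin{aligned}
\rho_{UU}&=\mathcal N\big[(1+x^2-2\xi^2)V+m^2(1-x)^2\Phi\big],\\
\rho_{UL}&=-\mathcal N(1-x^2)A,\\
\rho^j_{UT}&=-\mathcal N\,m(1-x)\,\epsilon^{jk}(\nabla^k+2i\xi\kappa^k)\Phi .
\end{aligned}\tag{8}
$$

### B. Longitudinally polarized target

$$
\begin{aligned}
\rho_{LU}&=-\mathcal N(1-x^2)A,\\
\rho_{LL}&=\mathcal N\big[(1+x^2-2\xi^2)V-m^2(1-x)^2\Phi\big],\\
\rho^j_{LT}&=\mathcal N\,m(1-x)\,(2\kappa^j-i\xi\nabla^j)\Phi .
\end{aligned}\tag{9}
$$

### C. Transversely polarized target

$$
\begin{aligned}
\rho^i_{TU}&=-\mathcal N\,m(1-x)\,\epsilon^{ij}(x\nabla^j+2i\xi\kappa^j)\Phi,\\
\rho^i_{TL}&=-\mathcal N\,m(1-x)\,(2x\kappa^i-i\xi\nabla^i)\Phi,\\
\rho^{ij}_{TT}&=2\mathcal N\big[(x-\xi^2)\delta^{ij}V+i\xi(1-x)\epsilon^{ij}A\big].
\end{aligned}\tag{10}
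$$

We write $\rho_{TT}$ for $\rho_{TT}^{11}=\rho_{TT}^{22}$.

At $\xi=0$ the integrands agree with those of Ref. [6] up to an overall factor of 2 and the sign convention for $\boldsymbol\Delta$, with one exception. In $\rho^1_{UT}$ and $\rho^1_{TU}$ we find the component of $\boldsymbol\Delta$ perpendicular to the spin, as parity requires, where Ref. [6] has the parallel one. At $\xi\ne0$, $n_{UU}$ reproduces the polynomial in the GTMD $F_{1,1}$ of Ref. [10].

## III. Analytic strategy

It remains to evaluate $\Phi$, $\nabla\Phi$ and $V$. We set

$$
\alpha=2\boldsymbol\kappa\cdot\mathbf b,\qquad \beta=2\boldsymbol\kappa\times\mathbf b,\qquad \omega_t=\sqrt{m^2+(1-t^2)\kappa^2}.
$$

A Feynman parameter combines the denominators:

$$
\frac1{D_+D_-}=\frac12\int_{-1}^1\frac{dt}{[(\mathbf l+t\boldsymbol\kappa)^2+\omega_t^2]^2}.
$$

We shift $\mathbf l$ and use $\int d^2l\,e^{-2i\mathbf l\cdot\mathbf b}(l^2+\omega^2)^{-2}=2\pi bK_1(2\omega b)/\omega$ to obtain

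$$
\boxed{\ \Phi=\frac{2b}{\pi}\int_0^1dt\,\cos(\alpha t)\,\frac{K_1(2\omega_tb)}{\omega_t}\ } \tag{11}
$$

Because $\boldsymbol\kappa\times\nabla\alpha=0$ and $\partial_b[bK_1(2\omega b)]=-2\omega bK_0(2\omega b)$, it follows that

$$
A=-\frac{2\beta}{\pi}\int_0^1dt\,\cos(\alpha t)\,K_0(2\omega_tb). \tag{12}
$$

No further integration is needed. A single denominator transforms as $[D_\mp]=\frac2\pi K_0(2mb)e^{\pm i\alpha}$. The identities $D_+-D_-=4\boldsymbol\kappa\cdot\mathbf l$ and $\kappa^2-l^2=2\kappa^2+m^2-\frac12(D_++D_-)$ then give

$$
\boldsymbol\kappa\cdot\nabla\Phi=-\frac2\pi K_0(2mb)\sin\alpha, \tag{13}
$$

$$
V=(2\kappa^2+m^2)\,\Phi-\frac2\pi K_0(2mb)\cos\alpha . \tag{14}
$$

Equations (7)–(14) are the exact solution for all 16 distributions.

A second representation is better suited to limits. For $\kappa\neq0$, let

$$
s_0=\frac{|\alpha|}{2\kappa},\qquad r(s)=\sqrt{s^2+\frac{\beta^2}{4\kappa^2}},\qquad F(s)=K_0\big(2mr(s)\big),
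$$

so that $r(s_0)=b$. Equation (13) is an ordinary differential equation along the direction of $\boldsymbol\kappa$. By Eq. (11), $\Phi$ is even in $\alpha$ and vanishes at infinity. Integrating Eq. (13), and then integrating by parts in Eq. (14), we find

$$
\Phi=\frac{2}{\pi\kappa}\int_{s_0}^\infty ds\,\sin(2\kappa s)F(s),\qquad
V=m^2\Phi+\frac2\pi\int_{s_0}^\infty ds\,\cos(2\kappa s)F'(s). \tag{15}
$$

We can now take $m\to0$ at fixed $\kappa,b\ne0$. The function $zK_1(z)$ decreases from 1 to 0, so Eq. (11) gives

$$
|\Phi|\le\Phi|_{b=0}=\frac1\pi\int_0^1\frac{dt}{\omega_t^2}=\frac{\operatorname{arsinh}(\kappa/m)}{\pi\kappa\sqrt{\kappa^2+m^2}} . \tag{16}
$$

Hence $m\Phi\to0$. In the integrals for $V-m^2\Phi$ and $A$ that follow from Eq. (15), the mass appears only through the bounded monotone factor $2mrK_1(2mr)$. Abel's test makes these integrals converge uniformly in $m$, so this factor may be replaced by its limit 1. With $u=2\kappa s$,

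$$
V\pm A\ \to\ -\frac2\pi\int_{|\alpha|}^\infty du\,\frac{u\cos u\pm\beta\sin u}{u^2+\beta^2}
=-\frac2\pi\,\mathrm{Re}\int_{|\alpha|}^\infty\frac{e^{iu}\,du}{u\pm i\beta}.
$$

Taking $\pm\beta-iu$ as the integration variable yields the exponential integral:

$$
\boxed{\ V\pm A=-\frac2\pi\,e^{\pm\beta}\,\mathrm{Re}\,E_1(\pm\beta+i\alpha)\qquad(m=0)\ } \tag{17}
$$

The real part of $E_1$ is continuous across its cut, so Eq. (17) also holds at $\alpha=0$. The $UT$, $TU$, $LT$ and $TL$ distributions vanish in this limit, and all the others are given in closed form by Eq. (17).

## IV. Results and Discussion

### A. Distributions at fixed $x$

Equations (8)–(10) determine the skewness dependence that was studied numerically in Ref. [11]. The functions $\Phi$, $V$ and $A$ do not depend on $\xi$. Each distribution at $\xi\neq0$ is therefore the phase in Eq. (7) times a linear combination of zero-skewness distributions at the same $(\mathbf b,\mathbf k,x)$. For example,

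$$
\rho_{UL}(\xi)=\sqrt{1-\xi^2}\,e^{-i\xi\alpha}\rho_{UL}(0),\qquad
\rho^{12}_{TT}=-\frac{2i\xi}{1+x}\,\rho_{UL}. \tag{18}
$$

The second relation ties the pretzelous distribution $\rho_{TT}^{12}$, which vanishes at $\xi=0$ [6], to the spin-orbit distribution.

At large $b$, the inequality $\omega_t\ge m$ gives $|\Phi|\le 2bK_1(2mb)/(\pi m)$ and $|A|\le2|\beta|K_0(2mb)/\pi$. All distributions thus fall at least as fast as $e^{-2mb}$ times a power of $b$.

At small $b$, Eqs. (14) and (16) give

$$
V=\frac2\pi\big[\ln(mb)+\gamma_E\big]+\frac{(2\kappa^2+m^2)\operatorname{arsinh}(\kappa/m)}{\pi\kappa\sqrt{\kappa^2+m^2}}+o(1). \tag{19}
$$

The logarithmic divergence was noted in Ref. [12]. Equation (19) shows that at $\xi=0$ the distributions $\rho_{UU}$, $\rho_{LL}$ and $\rho_{TT}$ are negative near $b=0$ for every $x$, $\mathbf k$ and $m$.

As a check, we integrate over $\mathbf k$ at $\xi=0$, in the sense of distributions. The integral factorizes in $\mathbf p$ and $\mathbf p'$, so that $\int d^2\kappa\,\Phi=K_0^2$ and $\int d^2\kappa\,V=m^2K_1^2$ for $b\neq0$, with argument $mb$. If $\phi$ is the azimuth of $\mathbf b$, then

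$$
\int d^2k\,\rho_{UU}=Nm^2\Big[\frac{1+x^2}{1-x}K_1^2+(1-x)K_0^2\Big],\qquad
\int d^2k\,\rho^1_{TU}=2Nm^2x\sin\phi\,K_0K_1 .
$$

With $g^2C_F\to e^2$, these agree in sign and normalization with the electron densities in Eqs. (59) and (60) of Ref. [7] at zero photon mass.

### B. Distributions integrated over $x$

From here on $\xi=0$. Let $\rho$ be any of $\rho_{UU}$, $\rho_{LL}$ and $\rho_{TT}$, and consider $I_\varepsilon=\int_0^{1-\varepsilon}dx\,\rho$ at fixed $\mathbf b,\mathbf k\ne0$.

The limit $x\to1$ means $\kappa\to\infty$ with $s_0$ and $F$ fixed. On $[s_0,\infty)$ the function $F$ is smooth, and all its derivatives decay exponentially. Repeated integration by parts in Eq. (15) gives $\Phi=F\cos\alpha/(\pi\kappa^2)+O(\kappa^{-3})$ and

$$
V=-\frac{F'\sin|\alpha|}{\pi\kappa}+\frac{(2m^2F-F'')\cos\alpha}{2\pi\kappa^2}+O(\kappa^{-3}), \tag{20}
$$

where $F$ and its derivatives are evaluated at $s_0$. We have $F'(s_0)=-2mK_1(2mb)s_0/b$, and $F''(0)=-2mK_1(2mb)/b$ when $s_0=0$.

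Put $\eta=1/(1-x)$. For $\mathbf k\cdot\mathbf b\ne0$, Eq. (20) gives

$$
\rho\,dx=\Big[\frac{4NmK_1(2mb)}{\pi k^2b}\,(\mathbf k\cdot\mathbf b)\sin(2\eta\,\mathbf k\cdot\mathbf b)+\frac{h(\eta)}{\eta}+O(\eta^{-2})\Big]d\eta ,
$$

where $h$ is a linear combination of $\sin(2\eta\,\mathbf k\cdot\mathbf b)$ and $\cos(2\eta\,\mathbf k\cdot\mathbf b)$. The last two terms have convergent integrals. For $\mathbf k\cdot\mathbf b=0$, the second term of Eq. (20) leads and gives $d\eta/\eta$. Thus, with $C(\mathbf b,\mathbf k)$ independent of $\varepsilon$,

$$
I_\varepsilon=C+O(\varepsilon)+\frac{2Nm}{\pi k^2b}\times
\begin{cases}
-K_1(2mb)\,\cos(2\,\mathbf k\cdot\mathbf b/\varepsilon), & \mathbf k\cdot\mathbf b\ne0,\\[1ex]
\big[K_1(2mb)+mb\,K_0(2mb)\big]\ln(1/\varepsilon), & \mathbf k\cdot\mathbf b=0 .
\end{cases}\tag{21}
$$

*The integral over $0<x<1$ therefore exists at no point with $\mathbf b,\mathbf k\neq0$.* It either oscillates with constant amplitude or diverges.

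The behavior is different if $\boldsymbol\Delta$ is first restricted to a bounded region. There, Eqs. (2) and (3) give $W=2N/[(1-x)k^2]+O(1)$, uniformly in $\boldsymbol\Delta$ and $x$. For the square $|\Delta^i|\le\Delta_{\max}$ we obtain, as $\varepsilon\to0$,

$$
I_\varepsilon^{\rm cut}=\frac{2N}{k^2}\,\ln\frac1\varepsilon\;\frac{\sin(\Delta_{\max}b_x)\,\sin(\Delta_{\max}b_y)}{\pi^2\,b_xb_y}+O(1). \tag{22}
$$

For any other region, the last factor is replaced by the Fourier transform of that region.

The impact parameter plots of Ref. [6] use a fixed $\Delta_{\max}$ and an upper limit of $x$ extremely close to 1, which is the regime of Eq. (22). This explains their positive central peak. Its width is of order $1/\Delta_{\max}$, and its height grows as $\Delta_{\max}^2\ln(1/\varepsilon)$. It is the cutoff image of the soft-gluon term $\delta^2(\mathbf b)\ln(1/\varepsilon)$, the rapidity divergence of unsubtracted GTMDs [21]. Without the cutoff, Eqs. (14) and (16) give $I_\varepsilon\to-\infty$ as $b\to0$ for every $\varepsilon$.

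### C. Positivity of the smeared distributions for any target

We smear at fixed $0<x<1$ with independent widths $w_b,w_k>0$:

$$
\begin{aligned}
H(\mathbf b,\mathbf k)&=\int\frac{d^2b'\,d^2k'}{\pi^2w_b^2w_k^2}\,e^{-(\mathbf b-\mathbf b')^2/w_b^2-(\mathbf k-\mathbf k')^2/w_k^2}\,\rho(\mathbf b',\mathbf k')\\
&=\int\frac{d^2k'\,d^2\Delta}{4\pi^3w_k^2}\,e^{-(\mathbf k-\mathbf k')^2/w_k^2-w_b^2\boldsymbol\Delta^2/4-i\boldsymbol\Delta\cdot\mathbf b}\,W(\mathbf k',\boldsymbol\Delta).
\end{aligned}\tag{23}
$$

The Husimi distribution of Ref. [12] has $w_bw_k=1$.

In this subsection the target may have arbitrarily many Fock components. Let $a$ denote the pair of target and active-parton helicities. With unit gauge link, the overlap representation [19,22] is

$$
W_{a'a}=\sum_{n,j}\int[dx]_n[d^2k]_n\,\delta(x-x_j)\,\delta^2(\mathbf k-\mathbf k_j)\;\psi^*_{n,a'}(x_i,\mathbf q_i')\,\psi_{n,a}(x_i,\mathbf q_i), \tag{24}
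$$

$$
\mathbf q_i=\mathbf k_i-(\delta_{ij}-x_i)\frac{\boldsymbol\Delta}2,\qquad
\mathbf q'_i=\mathbf k_i+(\delta_{ij}-x_i)\frac{\boldsymbol\Delta}2 .
$$

Here $n$ labels the Fock component and $j$ the active parton. Colors and spectator quantum numbers are summed. The measure is positive and flat, subject to $\sum x_i=1$ and $\sum\mathbf k_i=0$.

The recoil of the spectators can be removed by a change of variables. For $i\ne j$,

$$
\mathbf r_i\equiv\mathbf q_i+\frac{x_i\,\mathbf q_j}{1-x}=\mathbf q'_i+\frac{x_i\,\mathbf q'_j}{1-x}=\mathbf k_i+\frac{x_i\,\mathbf k}{1-x},\qquad \sum_{i\neq j}\mathbf r_i=0 .
$$

The $\mathbf r_i$ are the same in both wave functions. They differ from the $\mathbf k_i$ by a translation, so their measure is independent of $\mathbf k$ and $\boldsymbol\Delta$.

At fixed $\mathbf q_j=\mathbf q$, we collect the wave functions, as functions of $n$, $j$ and the spectator variables, into a vector $\chi_a(\mathbf q)$ in one fixed Hilbert space. Equation (24) becomes

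$$
W_{a'a}=\Big\langle\chi_{a'}\big(\mathbf k+\tfrac{1-x}2\boldsymbol\Delta\big),\ \chi_a\big(\mathbf k-\tfrac{1-x}2\boldsymbol\Delta\big)\Big\rangle . \tag{25}
$$

Thus $\rho$ is the Wigner function of a mixed quantum mechanical state with Planck constant $1-x$.

We assume only that $\int d^2q\,\|\chi_a(\mathbf q)\|(1+q^2)^{-n_0}$ is finite for some $n_0$. Since $\|\chi_a\|^2$ is a TMD, this allows the perturbative $1/q^2$ tail, and it holds for Eq. (3) even at $m=0$. It makes $\rho$ a tempered distribution and the second line of Eq. (23) absolutely convergent.

Now take $w_bw_k=1-x$. In Eq. (23), change variables to $\mathbf q,\mathbf q'=\mathbf k'\mp(1-x)\boldsymbol\Delta/2$. The Gaussian factorizes, because

$$
\Big(\mathbf k-\frac{\mathbf q+\mathbf q'}2\Big)^2+\frac{(\mathbf q'-\mathbf q)^2}4=\frac{(\mathbf k-\mathbf q)^2+(\mathbf k-\mathbf q')^2}2 .
$$

We obtain a Gram matrix:

$$
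H_{a'a}=\frac{\langle B_{a'},B_a\rangle}{4\pi^3(1-x)^2w_k^2},\qquad
B_a=\int d^2q\,\exp\Big[-\frac{(\mathbf q-\mathbf k)^2}{2w_k^2}+\frac{i\,\mathbf q\cdot\mathbf b}{1-x}\Big]\chi_a(\mathbf q). \tag{26}
$$

Increasing $w_b$ convolves this matrix with a further positive Gaussian in $\mathbf b$. We have therefore proved

$$
\boxed{\ w_bw_k\ge1-x\quad\Longrightarrow\quad H_{a'a}(\mathbf b,\mathbf k)\ \text{is positive semidefinite for all }\mathbf b,\mathbf k\ } \tag{27}
$$

The Fourier transform is injective, so at fixed $\mathbf k$ the vectors $B_a$ cannot vanish for all $\mathbf b$ unless $\chi=0$. Hence $H_{UU}$ is strictly positive for $w_bw_k>1-x$ whenever the target contains partons at that $x$. This covers the Husimi distribution of Ref. [12] for all $0<x<1$ and every resolution scale.

For a quark in a spin-1/2 target, Eq. (27) also gives $|H_{XY}|\le H_{UU}$. The block with equal target and quark helicities gives $2|H_{TT}|\le H_{UU}+H_{LL}$, a phase-space version of Soffer's inequality [23].

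### D. Necessity of the threshold for the dressed quark

In quantum optics, the least smearing that gives positivity defines the nonclassical depth, which is maximal for non-Gaussian pure states [24]. That result does not apply here, because summing over helicities gives a mixed state. We give a direct argument, valid for all $m\ge0$.

Suppose that $w_bw_k<1-x$ and that $H_{UU}\ge0$ everywhere. Choose $\theta>1$ with $\theta^2w_bw_k=1-x$, and let $Q$ be the unpolarized distribution smeared with widths $\theta w_b$ and $\theta w_k$. We use the variable

$$
\mathbf z=\frac{\mathbf k}{\theta w_k}+\frac{i\,\mathbf b}{\theta w_b}\in\mathbb C^2 .
$$

Gaussian smearings compose, so $Q(\mathbf z)\propto\int d^4z'\,e^{-|\mathbf z-\mathbf z'|^2/\tau}H_{UU}(\mathbf z')$ with $\tau=1-\theta^{-2}>0$. Since $H_{UU}\ge0$, the parallelogram law and the Cauchy–Schwarz inequality imply

$$
Q(\mathbf z)^2\le e^{2|\boldsymbol\delta|^2/\tau}\,Q(\mathbf z+\boldsymbol\delta)\,Q(\mathbf z-\boldsymbol\delta)\qquad\text{for all }\mathbf z,\boldsymbol\delta\in\mathbb C^2. \tag{28}
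$$

We can also compute $Q$ from Eqs. (3) and (26). Put $\mathbf q=\theta w_k\mathbf u$, $\nu=m(1-x)/(\theta w_k)$ and $Z=\frac12\mathbf z\cdot\mathbf z$, where the dot product involves no conjugation. Write $(u^2+\nu^2)^{-1}=\int_0^\infty dt\,e^{-t(u^2+\nu^2)}$, do the Gaussian integral, and set $v=1/(1+2t)$. This gives

$$
\int d^2u\,\frac{e^{-u^2/2+\mathbf u\cdot\mathbf z}}{u^2+\nu^2}\,\{1,\ \mathbf u\}=\pi\{G_0(Z),\ \mathbf z\,G_1(Z)\},\qquad
G_n(Z)=\int_0^1dv\,v^{n-1}e^{vZ-\nu^2(1-v)/(2v)} .
$$

Summing over the entries of $M_\pm$, with $|z_1+iz_2|^2+|z_1-iz_2|^2=2|\mathbf z|^2$, we find

$$
Q(\mathbf z)\propto e^{-|\mathrm{Re}\,\mathbf z|^2}\Big[(1+x^2)\,|\mathbf z|^2\,|G_1(Z)|^2+(1-x)^2\nu^2\,|G_0(Z)|^2\Big]. \tag{29}
$$

The $G_0$ term is absent for $m=0$.

Now choose

$$
\mathbf z=R\,(1,i),\qquad \boldsymbol\delta=\frac{i}{2R}\,(1,-i),\qquad R>0 .
$$

Both vectors are null and $\mathbf z\cdot\boldsymbol\delta=i$. Hence $Z=0$ at $\mathbf z$ and $Z=\pm i$ at $\mathbf z\pm\boldsymbol\delta$, for every $R$. Also $|\mathbf z|^2=2R^2$ and $|\mathbf z\pm\boldsymbol\delta|^2=2R^2+1/(2R^2)$.

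Insert Eq. (29) into Eq. (28). The Gaussian prefactors cancel up to $e^{-2|\mathrm{Re}\,\boldsymbol\delta|^2}$. Dividing by $R^4$ and letting $R\to\infty$, so that $\boldsymbol\delta\to0$, we obtain

$$
G_1(0)^4\le|G_1(i)|^2\,|G_1(-i)|^2 .
$$

However, $G_1(\pm i)$ is the integral of the nonconstant phase $e^{\pm iv}$ against a positive weight of total mass $G_1(0)$. Therefore $|G_1(\pm i)|<G_1(0)$, a contradiction.

Together with Eq. (27), this proves that for the dressed quark, for every $m\ge0$ and $0<x<1$,

$$
\boxed{\ H_{UU}(\mathbf b,\mathbf k)\ge0\ \text{ for all }\mathbf b,\mathbf k\quad\Longleftrightarrow\quad w_bw_k\ge1-x\ } \tag{30}
$$

The constant in Eq. (27) is thus the best possible. The choice $w_bw_k=1$ of Ref. [12] is the smallest that works for all $x$ at once. At any fixed $x$, the phase-space cell can be reduced by the factor $1-x$ in each transverse direction.

## V. Conclusion

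We have obtained the 16 leading-twist quark Wigner distributions of the dressed quark without a cutoff, for all $|\xi|<x<1$. They are generated by the single function in Eq. (11), and skewness enters only through a phase and algebraic coefficients. In the massless limit they have the closed form of Eq. (17). The $x$-integrated $\rho_{UU}$, $\rho_{LL}$ and $\rho_{TT}$ have no pointwise limit, and the shape of their reported positive peak is set by the cutoff.

At zero skewness, smearing with $w_bw_k\ge1-x$ makes the full helicity matrix positive semidefinite for any target with an overlap representation. For the dressed quark, no smaller product of widths makes even the unpolarized distribution nonnegative.

The explicit solution is at order $g^2$ and does not cover $|x|<|\xi|$. The positivity result assumes a unit gauge link and unsubtracted wave functions. It makes no claim about the dipole gluon distribution of Ref. [13], about soft-factor-subtracted GTMDs, or about subtractively regularized models such as that of Ref. [15].
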